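\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\def\g{{\mathfrak g}}
\def\lv{{\mathfrak l}}
\def\ia{{\mathfrak a}}
\def\uu{{\mathfrak u}}
\def\z{{\mathfrak z}}
\def\m{{\mathfrak m}}
\def\C{{\mathbb C}}
\def\I{{\mathcal I}}
\def\End{\operatorname{End}}
\def\Aut{\operatorname{Aut}}
\def\codim{\operatorname{codim}}
\def\GL{\mathrm{GL}}
\def\SL{\mathrm{SL}}
\def\SO{\mathrm{SO}}
\def\Sp{\mathrm{Sp}}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\begin{document}
\title[Zero fibres of moment maps]{Rational singularities of zero fibres of moment maps: a sharp bound and counterexamples}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{{\it Mathematics Subject Classification} (2020). Primary 14L30. Secondary 14B05, 14E18, 16G20, 53D20.}

\begin{abstract}
\noindent Let $G$ be a complex reductive group, let $V$ be a $G$-module and let $N_V$ be the zero fibre of the moment map $V\oplus V^*\to\g^*$. We consider the problem of deciding when $N_V$ has rational singularities. We prove that it has them whenever $G$ is simple, $V^G=0$ and $\dim V\ge 2\dim G$. The constant $2$ is optimal, and a similar bound holds for all symplectic modules over all reductive groups. We also show that largeness in the sense of Schwarz is not sufficient: for every $k\ge2$ there are $k$-large modules over simple groups for which $N_V$ is a normal complete intersection that is not even log canonical. The same happens for the ADHM equation when the charge is large compared with the rank.
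\end{abstract}
\maketitle

\section{\bf Introduction}
Throughout this paper $G$ is a connected reductive group over $\C$ and $\g$ is its Lie algebra. A finite dimensional $G$-module $M$ with an invariant symplectic form $\omega$ has a moment map
$$\mu\colon M\to\g^*,\qquad \mu(x)(\xi)=\tfrac12\,\omega(\xi x,x).$$
We write $N(M)$ for the scheme $\mu^{-1}(0)$. For an arbitrary finite dimensional $G$-module $V$ we put $N_V:=N(V\oplus V^*)$.

The schemes $N(M)$ are the local models for representation varieties of surface groups and for deformation spaces of polystable sheaves on K3 surfaces. Aizenbud and Avni \cite{AA,AA2} showed that rationality of their singularities controls the number of points over finite rings and, through this, the representation growth of arithmetic groups. This raises the problem, which gives its title to the paper \cite{HSS2} of Herbig, Schwarz and Seaton, of deciding when the zero fibre of a moment map has rational singularities.

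The coarser properties of $N_V$ are governed by conditions going back to Schwarz \cite{Sch}; see also \cite{HSS1}. Put $V_{(j)}:=\{v\in V\mid\dim\g_v=j\}$, where $\g_v$ is the stabiliser of $v$. The module $V$ is called {\it $k$-modular} if $\codim V_{(j)}\ge j+k$ for all $j\ge1$. It is called {\it $k$-large} if, in addition, its principal isotropy groups are finite and the preimage of the principal stratum of $V/\!\!/G$ has complement of codimension at least $k$. If $V$ is $1$-modular then $N_V$ is a reduced irreducible complete intersection. For representations of quivers, Crawley-Boevey \cite{CB} reached the same conclusion whenever the zero fibre contains a simple representation.

Rationality of the singularities has been established for several families. The module $V=\g^{\oplus p}$ with $G$ semisimple was treated in \cite{AA} for large $p$. Budur \cite{Bu} obtained all $p\ge2$ in type $\sf A$, and Herbig--Schwarz--Seaton \cite{HSS2} did so in all types. These three authors also dealt with tori and with sums of standard modules of classical groups, and they proved that for a fixed simple group there are only finitely many exceptions among the modules with $V^G=0$; see \cite{HSS1,HSS2}. Vernet \cite{Ve} extended Budur's theorem to totally negative quivers, that is, to quivers with at least two loops at each vertex and at least one edge between any two vertices.

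Two questions remain after this work. The first asks for the correct uniform bound on the size of the exceptions. The second asks whether $1$-largeness, or at least $k$-largeness for some fixed $k$, forces $N_V$ to have rational singularities. To the best of our knowledge no $1$-large module violating this was known. The purpose of this paper is to answer both questions.

\medskip

\noindent{\bf Theorem~A.} {\it Let $M$ be a symplectic $G$-module such that
\begin{equation}\label{star}
\dim M-\dim M^{\ia}\,\ge\,4\dim\ia\quad\mbox{for every ideal $\ia$ of $\g$.}\tag{$*$}
\end{equation}
Then $\mu$ is flat, $N(M)$ is a normal irreducible complete intersection, and all fibres of $\mu$ have rational singularities.

In particular, if $G$ is simple, $V^G=0$ and $\dim V\ge2\dim G$, then $N_V$ has rational singularities. The last assertion becomes false if $2$ is replaced by any smaller constant.}

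\medskip

The proof uses no classification. For $V=\g^{\oplus p}$ with $p\ge2$ it gives a short new proof of the theorems of Budur and Herbig--Schwarz--Seaton. Below the bound of Theorem~A, no fixed degree of largeness is sufficient.

\medskip

\noindent{\bf Theorem~B.} {\it
\begin{itemize}
\item[(1)] Let $k\ge2$ and $n\ge156(k+1)$, and let $G$ be one of the groups $\SL_n$, $\SO_n$, $\Sp_n$ (with $n$ even in the last case). Then $V=\g\oplus(\C^n)^{\oplus(k+1)}$ is $k$-large, and $N_V$ is a normal irreducible complete intersection whose singular locus has codimension at least $k$. It is not log canonical and does not have rational singularities.

\smallskip

\item[(2)] Let $r\ge3$ and let $N(n,r)$ be the scheme of solutions of the ADHM equation
$$[B_1,B_2]+ij=0,\qquad B_1,B_2\in\mathrm{Mat}_{n\times n},\ \ i\in\mathrm{Mat}_{n\times r},\ \ j\in\mathrm{Mat}_{r\times n}.$$
It is a normal irreducible complete intersection for all $n$. It has rational singularities if $n<r$, and it is not log canonical if $n\ge42r$.
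\end{itemize}}

\medskip

Given a quiver $Q$ and a dimension vector $\alpha$, let $N_\alpha$ be the scheme $N_V$ for the space $V$ of representations of $Q$ of dimension $\alpha$ and the group $G=\big(\prod_i\GL_{\alpha_i}\big)/\C^\times$. For $i\ne j$ let $c_{ij}$ be the number of edges joining $i$ and $j$. We count the quiver with one vertex and one loop among the extended Dynkin quivers.

\medskip

\noindent{\bf Theorem~C.} {\it Let $Q$ be a connected quiver.
\begin{itemize}
\item[(1)] If $Q$ has no loops, and $\alpha_i\ge2$ and $\sum_{j\ne i}c_{ij}\alpha_j\ge4\alpha_i$ for all $i$, then $N_\alpha$ has rational singularities.

\smallskip

\item[(2)] If $Q$ has a proper full subquiver of extended Dynkin type, then there are infinitely many $\alpha$ for which $N_\alpha$ is a reduced irreducible complete intersection, contains simple representations, and does not have rational singularities.
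\end{itemize}}

\medskip

As in \cite{Bu,HSS2,Ve}, we work with Musta\c{t}\u{a}'s criterion in terms of jet schemes. The main step towards Theorem~A is Proposition~\ref{key}, which bounds the dimension of the set of elements of $\g[t]/(t^m)$ of a given rank. We estimate the tangent spaces of this set, one power of $t$ at a time, by a trace inequality for a compact form of $G$. The counterexamples are detected by the first jet scheme and come from large families of commuting triples of matrices. Such families go back to Iarrobino \cite{Ia} and Guralnick \cite{Gu}. The closest earlier result is that of Sethuraman and \v{S}ivic \cite{SS}, who proved that the jet schemes of the scheme of commuting pairs of large matrices are reducible. That scheme is not a complete intersection, so Musta\c{t}\u{a}'s criterion does not apply to it.

\section{\bf Preliminaries on jets and quadrics}
\subsection{}\label{jets}
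For a scheme $X$ of finite type over $\C$ let $J_m(X)$ be its $m$-th jet scheme, whose points are the $\C[t]/(t^{m+1})$-points of $X$. Suppose $X$ is reduced, irreducible and locally a complete intersection. We shall use two theorems.
\begin{itemize}
\item[(J1)] $X$ has rational singularities if and only if all $J_m(X)$ are irreducible \cite{Mu}.

\smallskip

\item[(J2)] If $X$ is normal, then it is log canonical if and only if all $J_m(X)$ are equidimensional \cite{EM}.
\end{itemize}
Recall that a variety with rational singularities is normal.

\subsection{}
The next lemma is a standard use of Gauss sums. Fourier transforms of this kind were applied to quiver moment maps over finite rings by Wyss \cite{Wy}.

\begin{lem}\label{gauss}
Let $\mathcal L$ be an $e$-dimensional space of quadratic forms on $\C^D$. Suppose that for every $\rho>0$ the set $\mathcal L_\rho$ of forms of rank $\rho$ in $\mathcal L$ has dimension less than $\rho/2$. Then the common zero set $Z$ of $\mathcal L$ is irreducible of dimension $D-e$.
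\end{lem}
\begin{proof}
Choose a finitely generated subring $A\subset\C$ containing $\frac12$ and the coefficients of a basis of $\mathcal L$. Then $Z$ and the sets $\mathcal L_\rho$ are defined over $A$. By constructibility \cite[\S9]{EGA} we may localise $A$ so that the following hold in every geometric fibre: the basis remains linearly independent, $\dim\mathcal L_\rho\le(\rho-1)/2$ for all $\rho>0$, and $Z$ has the same dimension and the same number of irreducible components as it has over $\C$.

Fix a closed point of $\operatorname{Spec}A$. Let $\mathbb F_q$ run over the finite extensions of its residue field and let $\psi$ be a non-trivial additive character of $\mathbb F_q$. If a quadratic form $f$ on $\mathbb F_q^D$ has rank $\rho$, then $|\sum_x\psi(f(x))|=q^{D-\rho/2}$. Hence
$$|Z(\mathbb F_q)|\,=\,q^{-e}\sum_{f\in\mathcal L(\mathbb F_q)}\ \sum_{x\in\mathbb F_q^D}\psi(f(x))\,=\,q^{D-e}\big(1+O(q^{-1/2})\big),$$
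where the main term comes from $f=0$. By the Lang--Weil estimate \cite{LW}, the geometric fibre of $Z$ has dimension $D-e$ and exactly one component of that dimension. It has no smaller components, since it is defined by $e$ equations.
\end{proof}

\subsection{}
For a symplectic $G$-module $M$ put
$$\I(M):=\{(x,\xi)\in N(M)\times\g\mid\xi x=0\}.$$

\begin{lem}\label{inertia}
Suppose that $N=N(M)$ is reduced and irreducible of dimension $\dim M-\dim\g$, and that $\dim\I(M)>\dim N$. Then $N$ does not have rational singularities. If $N$ is normal, then it is not log canonical.
\end{lem}
\begin{proof}
The image of $d\mu_x$ is the annihilator of $\g_x$, so $\dim T_xN=\dim N+\dim\g_x$ for all $x\in N$. The fibres of $J_1(N)\to N$ and $\I(M)\to N$ over $x$ are $T_xN$ and $\g_x$. Stratifying $N$ by $\dim\g_x$ we obtain
$$\dim J_1(N)=\dim N+\dim\I(M)>2\dim N.$$
The closure of the tangent bundle of the smooth locus is a component of $J_1(N)$ of dimension $2\dim N$. So $J_1(N)$ is not equidimensional, and (J1) and (J2) apply.
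\end{proof}

\subsection{}\label{fibres}
The fibre of the projection $N_V\to V$ over $v\in V_{(j)}$ is the annihilator of $\g v$ in $V^*$, which has dimension $\dim V-\dim\g+j$. This has the following well-known consequence; cf.\ \cite{HSS1}.

\begin{lem}\label{modular}
Let $k\ge2$ and suppose that the set $\{(v,\xi)\in V\times\g\mid\xi\ne0,\ \xi v=0\}$ has dimension at most $\dim V-k$. Then $V$ is $k$-modular, and $N_V$ is a normal irreducible complete intersection of dimension $2\dim V-\dim\g$ whose singular locus has codimension at least $k$.
\end{lem}
\begin{proof}
The hypothesis says that $\dim V_{(j)}+j\le\dim V-k$ for all $j\ge1$. Hence the part of $N_V$ over $V\setminus V_{(0)}$ has dimension at most $2\dim V-\dim\g-k$. Over $V_{(0)}$ the scheme $N_V$ is a vector bundle, of total dimension $2\dim V-\dim\g$. Every component of $N_V$ has at least that dimension. So $N_V$ is an irreducible complete intersection, smooth outside a subset of codimension at least $k$, and it is normal by Serre's criterion.
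\end{proof}

\section{\bf The case of modules of large dimension}
\subsection{}
We begin with a statement of linear algebra. Its proof is a variant of the trace argument showing that doubly stochastic completely positive maps do not decrease rank; see \cite{Gv}.

\begin{lem}\label{local}
Let $U$ be an irreducible $G$-module and let $\uu\subseteq\End U$ be a $G$-stable subspace. Let $K$ and $I$ be subspaces of $U$ with $\codim K=\dim I=r$, and put $\uu':=\{w\in\uu\mid wK\subseteq I\}$. Then
$$\dim\uu'\,\le\,\frac{2r}{\dim U}\,\dim\uu.$$
The inequality is strict if $\uu$ contains a nonzero element with kernel $K$ and image $I$.
\end{lem}
\begin{proof}
Choose a Hermitian inner product on $U$ invariant under a maximal compact subgroup $G_c$ of $G$, and put $\|w\|^2:=\operatorname{tr}(ww^*)$ for $w\in\End U$. Let $\{w_a\}$ be an orthonormal basis of $\uu$ containing a basis of $\uu'$. The operators $\sum_aw_aw_a^*$ and $\sum_aw_a^*w_a$ do not depend on the choice of an orthonormal basis, so they commute with $G_c$. Both have trace $\dim\uu$. By Schur's lemma both are equal to the scalar $\dim\uu/\dim U$.

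Let $P$ and $P'$ be the orthogonal projections onto $I$ and $K^\perp$. Both have rank $r$. For $w\in\End U$ put
$$\nu(w):=\|w\|^2-\|(1-P)w(1-P')\|^2=\|Pw\|^2+\|wP'\|^2-\|PwP'\|^2.$$
Then $\nu(w)\ge0$ for all $w$, and $\nu(w)=\|w\|^2$ for $w\in\uu'$. Therefore
$$\dim\uu'\,\le\,\sum_a\nu(w_a)\,=\,\frac{2r}{\dim U}\,\dim\uu-\sum_a\|Pw_aP'\|^2.$$
If a nonzero $w\in\uu$ has kernel $K$ and image $I$, then $PwP'=w\ne0$, and the last sum is positive.
\end{proof}

\subsection{}
Until the end of Subsection~\ref{proofA} we assume that $M$ satisfies (\ref{star}). In particular, $\g$ acts faithfully on $M$. We fix a decomposition $M=M_1\oplus\cdots\oplus M_s$ into irreducible $G$-modules.

\begin{lem}\label{global}
For $1\le i\le s$ let $K_i$ and $I_i$ be subspaces of $M_i$ with $\codim K_i=\dim I_i=r_i$, and put $W:=\{w\in\g\mid wK_i\subseteq I_i\mbox{ for all }i\}$. Then
$$\dim W\le\tfrac12(r_1+\cdots+r_s).$$
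The inequality is strict if there is a nonzero $\xi_0\in\g$ which has kernel $K_i$ and image $I_i$ on each $M_i$.
\end{lem}
\begin{proof}
Put $x_i:=r_i/\dim M_i$ and $x_0:=0$. Renumber the summands so that $x_1\le\cdots\le x_s$. Let $\ia_i$ be the kernel of the action of $\g$ on $M_1\oplus\cdots\oplus M_i$. These are ideals, with $\ia_0=\g$ and $\ia_s=0$, and (\ref{star}) gives
$$4\dim\ia_{i-1}\le\dim M_i+\cdots+\dim M_s.$$
The quotient $\ia_{i-1}/\ia_i$ is a $G$-stable subspace of $\End M_i$, and the image of $W\cap\ia_{i-1}$ in it maps $K_i$ into $I_i$. By Lemma~\ref{local} and summation by parts,
\begin{align*}
\dim W&\le\sum_{i=1}^s2x_i\,(\dim\ia_{i-1}-\dim\ia_i)=\sum_{i=1}^s2(x_i-x_{i-1})\dim\ia_{i-1}\\
&\le\frac12\sum_{i=1}^s(x_i-x_{i-1})\sum_{l\ge i}\dim M_l=\frac12\sum_{l=1}^sx_l\dim M_l=\frac12\sum_{l=1}^sr_l.
\end{align*}
Given $\xi_0$ as in the statement, let $i$ be the index with $\xi_0\in\ia_{i-1}\setminus\ia_i$. For this $i$ the inequality of Lemma~\ref{local} is strict.
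\end{proof}

\subsection{}
Fix $m\ge1$, put $R:=\C[t]/(t^m)$, and write $U_R:=U\otimes R$ for a vector space $U$. For $\xi\in\g_R$ let $\rho(\xi):=\dim_\C\,\xi M_R$.

\begin{prop}\label{key}
For every $\rho>0$ the set $\{\xi\in\g_R\mid\rho(\xi)=\rho\}$ has dimension less than $\rho/2$.
\end{prop}
\begin{proof}
Choose a basis in each $M_i$. The action of $\xi\in\g_R$ on $(M_i)_R$ has a Smith normal form $\operatorname{diag}(t^{a_1},t^{a_2},\ldots)$ with $0\le a_k\le m$. For $0\le j<m$ let $r_{ij}$ be the number of indices $k$ with $a_k\le j$. Since $\dim_\C t^{a}R=m-a$, we have $\rho(\xi)=\sum_{i,j}r_{ij}$.

Fix the numbers $r_{ij}$, with sum $\rho$, and let $\Xi$ be the set of all $\xi\in\g_R$ giving rise to them. There are finitely many such sets, so it suffices to show that $\dim\Xi<\rho/2$. The matrices over $R$ with a given Smith normal form make up one orbit under left and right multiplication by invertible matrices. So $\Xi$ is the preimage of a product of such orbits, and in particular it is locally closed. Let $\xi\in\Xi$ and let $T\subseteq\g_R$ be the Zariski tangent space of the reduced variety $\Xi$ at $\xi$. On each $(M_i)_R$, any $\eta\in T$ acts as a tangent vector to the orbit of $\xi$, that is, as $A\xi+\xi B$ for some matrices $A,B$ over $R$. Put
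$$W_j:=\{w\in\g\mid\eta\equiv t^jw\bmod t^{j+1}\mbox{ for some }\eta\in T\}\qquad(0\le j<m).$$
Then $\dim T=\sum_j\dim W_j$.

Fix $i$ and write the action of $\xi$ on $(M_i)_R$ as $g\Delta h$, where $g$ and $h$ are invertible and $\Delta=\operatorname{diag}(t^{a_1},t^{a_2},\ldots)$. For $\eta\in T$ the matrix $g^{-1}\eta h^{-1}$ has the form $A'\Delta+\Delta B'$, so its $(k,l)$-entry is divisible by $t^{\min(a_k,a_l)}$. Let $g_0$ and $h_0$ be the reductions of $g$ and $h$ modulo $t$. It follows that for $w\in W_j$ the $(k,l)$-entry of $g_0^{-1}wh_0^{-1}$ vanishes whenever $a_k>j$ and $a_l>j$. In other words, if $\{e_k\}$ is our basis of $M_i$, then $w$ maps
$$K_{ij}:=h_0^{-1}\langle e_l\mid a_l>j\rangle\quad\mbox{into}\quad I_{ij}:=g_0\langle e_k\mid a_k\le j\rangle.$$
As $\codim K_{ij}=\dim I_{ij}=r_{ij}$, Lemma~\ref{global} yields
\begin{equation}\label{layer}
\dim W_j\le\tfrac12\textstyle\sum_ir_{ij}.
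\end{equation}

Since $\rho>0$, there are an index $j<m$ and a nonzero $\xi_0\in\g$ with $\xi\equiv t^j\xi_0\bmod t^{j+1}$. For this $j$ and every $i$, all exponents $a_k$ are at least $j$, and $\xi_0$ acts on $M_i$ as $g_0\Delta_0h_0$, where $\Delta_0$ is the coordinate projection onto $\langle e_k\mid a_k=j\rangle$. So $\xi_0$ has kernel $K_{ij}$ and image $I_{ij}$ on $M_i$, and (\ref{layer}) is strict for this $j$. Summing over all $j$ we get $\dim T<\rho/2$.
\end{proof}

\subsection{}\label{proofA}
We now prove the first assertion of Theorem~A. Put $N=N(M)$. For $x,y\in M_R$ let $\langle x,y\rangle$ be the coefficient of $t^{m-1}$ in $\omega(x,y)\in R$. This is a non-degenerate $\C$-bilinear form on $M_R$. A point $x\in M_R$ lies in $J_{m-1}(N)$ if and only if all quadratic forms
$$f_\xi(x):=\tfrac12\langle\xi x,x\rangle\qquad(\xi\in\g_R)$$
vanish at $x$. The symmetric bilinear form attached to $f_\xi$ is $\langle\xi x,y\rangle$, so $f_\xi$ has rank $\rho(\xi)$. In particular, the map $\xi\mapsto f_\xi$ is injective. By Proposition~\ref{key} and Lemma~\ref{gauss}, the scheme $J_{m-1}(N)$ is irreducible of dimension $m(\dim M-\dim\g)$ for every $m\ge1$.

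Taking $m=1$ we see that $N$ is an irreducible complete intersection. Taking $m=2$ we see that its tangent space at a general point has dimension $\dim N$. So $N$ is generically reduced and, being Cohen--Macaulay, reduced. By (J1) it has rational singularities, and hence is normal.

Since $\mu$ is homogeneous and its zero fibre has codimension $\dim\g$, it is flat. The set of $x\in M$ at which the fibre of $\mu$ through $x$ has a rational singularity is open, by Elkik's theorem \cite{El}. It contains $0$ and is stable under dilations, so it is the whole of $M$.

If $G$ is simple and $V^G=0$, then condition (\ref{star}) for $M=V\oplus V^*$ is the inequality $\dim V\ge2\dim G$. This gives the second assertion.

\subsection{}
It remains to show that the constant $2$ is optimal. Let $G=\Sp_{2l}$ and $V=(\C^{2l})^{\oplus2l}$, the space of square matrices of size $2l$. Then $\dim V/\dim G=4l/(2l+1)$, which tends to $2$. Invertible matrices have trivial stabiliser, so the part of $N_V$ over them is an irreducible open subset of dimension $2\dim V-\dim\g$.

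If $\det v=0$, choose $u\ne0$ orthogonal to all columns of $v$ under the symplectic form $(\,\cdot\,,\cdot\,)$ of $\C^{2l}$. The element $y\mapsto(u,y)u$ of $\g$ kills $v$. By Subsection~\ref{fibres}, the part of $N_V$ over the divisor $\det v=0$ has dimension at least
$$(\dim V-1)+(\dim V-\dim\g+1)=2\dim V-\dim\g.$$
Thus $N_V$ is reducible. It is a cone, hence connected, and so it is not normal. The proof of Theorem~A is complete.

\section{\bf The case of the adjoint module with a small framing}
\subsection{Commuting triples}
Let $\Gamma$ be a finite subgroup of $\SL_2$. It acts on $S:=\C[x,y,z]$ through the span of $x$ and $y$, fixing $z$. Put $E:=(\C\Gamma)^{\oplus n}$ and let $\mathcal C_\Gamma(n)$ be the variety of $S\rtimes\Gamma$-module structures on $E$ extending the given action of $\Gamma$. For $\Gamma=1$ this is the variety of commuting triples of $n\times n$ matrices. Non-trivial groups $\Gamma$ are needed only in Section~5. The following dimension count is a version for modules of Iarrobino's count for ideals \cite{Ia}.

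\begin{lem}\label{triples}
If $n=6d$, then $\dim\mathcal C_\Gamma(n)\ge\dim\Aut_\Gamma(E)+2d^2$.
\end{lem}
\begin{proof}
Let $\m\subset S$ be the maximal ideal of a point with trivial stabiliser in $\Gamma$, and put $F:=(S/\m^3)^{\oplus d}$. Then $\dim F=10d$ and $\dim\m^2F=6d$. Any $4d$-dimensional subspace $U\subset\m^2F$ is a submodule, and $\dim F/U=n$. The induced module $E_U:=(S\rtimes\Gamma)\otimes_S(F/U)$ is isomorphic to $E$ as a $\Gamma$-module. Its $\m$-primary component is $1\otimes F/U$.

Let $Y$ be the variety of pairs $(U,\varphi)$, where $\varphi\colon E_U\to E$ is an isomorphism of $\Gamma$-modules. It is a principal $\Aut_\Gamma(E)$-bundle over a Grassmannian of dimension $4d\cdot2d$, so $\dim Y=\dim\Aut_\Gamma(E)+8d^2$. Transport of structure defines a morphism $Y\to\mathcal C_\Gamma(n)$.

Fix a module structure on $E$ in the image of this morphism. A point $(U,\varphi)$ of its fibre gives an $S$-linear map $F\to F/U\subseteq E_U\to E$. This map determines $U$, which is its kernel, and it determines $\varphi$ by $\Gamma$-equivariance. The map is in turn determined by the images of the $d$ generators of $F$, and these lie in the $n$-dimensional $\m$-primary component of $E$. So all fibres have dimension at most $dn=6d^2$.
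\end{proof}

\subsection{Passing to a Levi subalgebra}
Let $\mathcal C(\g)\subseteq\g^3$ be the variety of commuting triples and put $\varepsilon(\g):=\dim\mathcal C(\g)-\dim\g$.

\begin{lem}\label{levi}
If $\g$ has a Levi subalgebra $\lv$ which is the direct sum of $\mathfrak{gl}_{6d}$ and an abelian ideal, then $\varepsilon(\g)\ge2d^2$.
\end{lem}
\begin{proof}
Lemma~\ref{triples} with $\Gamma=1$ gives $\varepsilon(\lv)\ge\varepsilon(\mathfrak{gl}_{6d})\ge2d^2$. Let $L$ be the Levi subgroup with Lie algebra $\lv$, and let $\lv^\circ$ be the set of elements of $\lv$ acting invertibly on $\g/\lv$. The natural map $G\times^L\lv^\circ\to\g$ is \'etale. Let $\mathcal C^\circ\subseteq\mathcal C(\lv)$ be the open set of triples whose first member lies in $\lv^\circ$. It is dense, because any triple moves into it when a general central element of $\lv$ is added to its first member. The map $G\times^L\mathcal C^\circ\to\mathcal C(\g)$ has finite fibres. Hence $\dim\mathcal C(\g)\ge\dim G/L+\dim\mathcal C(\lv)$, that is, $\varepsilon(\g)\ge\varepsilon(\lv)$.
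\end{proof}

\subsection{Modularity}
In the rest of this section $G$ is one of $\GL_n$, $\SL_n$, $\SO_n$, $\Sp_n$, and $V=\g\oplus(\C^n)^{\oplus p}$ with $p\ge3$.

\begin{prop}\label{framed}
The module $V$ is $(p-1)$-modular, and $N_V$ is a normal irreducible complete intersection of dimension $\dim\g+2pn$ whose singular locus has codimension at least $p-1$. If $\varepsilon(\g)>2pn$, then $N_V$ is not log canonical and does not have rational singularities.
\end{prop}
\begin{proof}
Let $\g(c,u)$ be the set of $\xi\in\g$ which have rank $u$ on $\C^n$ and whose centraliser in $\g$ has dimension $c$. The characteristic polynomial of such a $\xi$ has at most $u$ nonzero roots, so these polynomials form a set of dimension at most $u$. Only finitely many adjoint orbits have a given characteristic polynomial. Hence $\dim\g(c,u)\le\dim\g-c+u$.

For $\xi\in\g(c,u)$ the kernel of $\xi$ on $V$ has dimension $c+p(n-u)$. So the pairs $(v,\xi)$ with $\xi\in\g(c,u)$ and $\xi v=0$ form a set of dimension at most $\dim V-(p-1)u$. As $u\ge1$ for $\xi\ne0$, the first assertion follows from Lemma~\ref{modular}.

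Identify $\g^*$ with $\g$. On the summand $\g\oplus\g^*$ of $V\oplus V^*$ the moment map is the commutator, up to sign. Therefore $\I(V\oplus V^*)$ contains $\mathcal C(\g)$, which has dimension $\dim\g+\varepsilon(\g)$. The second assertion now follows from Lemma~\ref{inertia}.
\end{proof}

\subsection{Type $\GL_n$}
For $G=\GL_n$ and $p=r$ the scheme $N_V$ is $N(n,r)$. By Proposition~\ref{framed} it is a normal irreducible complete intersection.

Suppose $r>n$. A nonzero ideal $\ia$ of $\g$ is either the centre or, for $n\ge2$, contains $\mathfrak{sl}_n$. In the first case $\dim V-\dim V^\ia=rn\ge2$. In the second case $\dim V-\dim V^\ia=n^2-1+rn\ge2n^2$. So $V\oplus V^*$ satisfies (\ref{star}) and Theorem~A applies.

Suppose $n\ge42r$ and put $d:=\lfloor n/6\rfloor$. Then $d\ge7r$, so
$$d^2\ge6rd+rd>r(6d+5)\ge rn.$$
Lemma~\ref{levi} gives $\varepsilon(\g)\ge2d^2>2rn$, and $N(n,r)$ is not log canonical by Proposition~\ref{framed}. This proves Theorem~B(2).

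\subsection{Types $\SL_n$, $\SO_n$ and $\Sp_n$}
Let $p=k+1$ and $n\ge156p$, and put $d:=\lfloor n/12\rfloor$. Since $6d\le\lfloor n/2\rfloor$, the Lie algebra $\g$ has a Levi subalgebra as in Lemma~\ref{levi}. As $d\ge13p$, we have
$$d^2\ge12pd+pd>p(12d+11)\ge pn.$$
So $\varepsilon(\g)>2pn$, and Proposition~\ref{framed} gives the $k$-modularity of $V$ and all assertions of Theorem~B(1) about $N_V$.

It remains to check the other two conditions in the definition of $k$-largeness. Let $V^\circ$ be the set of $v=(B,v_1,\ldots,v_p)\in V$ such that no proper $B$-stable subspace of $\C^n$ contains $v_1,\ldots,v_p$. Such a $v$ has trivial stabiliser. Suppose $\lambda$ is a cocharacter of $G$ for which $\lim_{t\to0}\lambda(t)v$ exists. The sum of the weight spaces of $\lambda$ in $\C^n$ with non-negative weights is $B$-stable and contains all $v_l$, so it equals $\C^n$. Since $G\subseteq\SL_n$, the cocharacter $\lambda$ is trivial. By the Hilbert--Mumford criterion the orbit of $v$ is closed.

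If $v\notin V^\circ$, then there are a nonzero covector $u$ and a scalar $c$ with $uB=cu$ and $u(v_1)=\cdots=u(v_p)=0$. The pairs $(\C u,c)$ form a variety of dimension $n$. For our three groups $\dim u\g\ge n-1$, so a fixed pair imposes at least $n-1+p$ independent conditions on $v$. Hence $V\setminus V^\circ$ has codimension at least $p-1=k$. It follows that the principal isotropy group is trivial and that $V^\circ$ lies over the principal stratum. So $V$ is $k$-large, and the proof of Theorem~B is complete.

\section{\bf The case of quivers}
\subsection{Quivers with many edges}
Let $Q$ and $\alpha$ be as in Theorem~C(1). We check that $\dim V-\dim V^\ia\ge2\dim\ia$ for every ideal $\ia$ of $\g$. Such an ideal has the form $\ia=\z\oplus\bigoplus_{i\in\Sigma}\mathfrak{sl}_{\alpha_i}$, where $\Sigma$ is a set of vertices and $\z$ is a subspace of the centre of $\g$. An arrow $a$ joining $i$ and $j$ contributes to $V$ an irreducible summand $V_a$ of dimension $\alpha_i\alpha_j\ge4$. Let $\sigma(a)\in\{0,1,2\}$ be the number of ends of $a$ in $\Sigma$. We have $V_a^\ia=0$ if $\sigma(a)>0$, and also if $\z$ acts non-trivially on $V_a$. By hypothesis,
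$$\sum_a\frac{\sigma(a)}2\dim V_a=\frac12\sum_{i\in\Sigma}\alpha_i\sum_{j\ne i}c_{ij}\alpha_j\,\ge\,2\sum_{i\in\Sigma}\alpha_i^2=2(\dim\ia-\dim\z)+2|\Sigma|.$$

Choose a spanning tree of $Q$. The weights of the centre of $\g$ on the arrows of the tree form a basis of the dual of the centre. So $\z$ acts non-trivially on at least $\dim\z$ of these arrows. At most $|\Sigma|$ arrows of the tree have both ends in $\Sigma$. Hence at least $\dim\z-|\Sigma|$ arrows satisfy $V_a^\ia=0$ and $\sigma(a)\le1$. Each of them contributes to $\dim V-\dim V^\ia$ at least $\frac12\dim V_a\ge2$ more than it contributes to the sum displayed above. Therefore $\dim V-\dim V^\ia\ge2\dim\ia$, and Theorem~C(1) follows from Theorem~A.

\subsection{Quivers with an extended Dynkin subquiver}
Let $Q'$ be a proper full subquiver of $Q$ of extended Dynkin type, with minimal imaginary root $\delta$. Choose a vertex $j$ outside $Q'$ and adjacent to it, and put
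$$\alpha:=n\delta+2e_j,\qquad n=6d,\quad d\ge1.$$
Here $e_i$ denotes the coordinate vector at $i$. Let $(\,\cdot\,,\cdot\,)$ be the symmetrised Euler form of $Q$. For $i$ in $Q'$ we have $(\alpha,e_i)=2(e_j,e_i)\le0$, and $(\alpha,e_j)\le4-n<0$. The support of $\alpha$ is connected, so $\alpha$ lies in the fundamental region.

By \cite[Theorems~1.2 and~8.1]{CB}, if a vector $\alpha$ lies in the fundamental region, its support is not extended Dynkin, and none of its coordinates equals $1$, then $N_\alpha$ contains simple representations and is a reduced irreducible complete intersection of dimension $\dim G+2-(\alpha,\alpha)$. This applies to our $\alpha$. Since $(\delta,\delta)=0$, we get
$$\dim N_\alpha=\dim G+2-24d\,(\delta,e_j)-4(e_j,e_j).$$

Let $\Gamma\subset\SL_2$ correspond to $Q'$ under the McKay correspondence, and let $E=(\C\Gamma)^{\oplus n}$. Then $\Aut_\Gamma(E)=\prod_{i\in Q'}\GL_{n\delta_i}$, a group of dimension $\dim G-3$. The zero fibre of the moment map for $(Q',n\delta)$ is equivariantly identified with the variety of $\C[x,y]\rtimes\Gamma$-module structures on $E$; see \cite{Kr,CBH}. Thus $\mathcal C_\Gamma(n)$ is the variety of pairs consisting of a point of this zero fibre and an endomorphism of the corresponding representation. Extending both by zero at the vertex $j$ and on the arrows incident to it, we embed $\mathcal C_\Gamma(n)$ in $\I(V\oplus V^*)$. By Lemma~\ref{triples},
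$$\dim\I(V\oplus V^*)\ge\dim G-3+2d^2.$$
This exceeds $\dim N_\alpha$ for all large $d$. Lemma~\ref{inertia} now completes the proof of Theorem~C.

\begin{rem}
Our results do not classify the modules below the bound of Theorem~A for which $N_V$ has rational singularities. For the ADHM equation they show that the smallest $n$ at which rationality fails lies between $r$ and $42r$, so it grows linearly with $r$. We have not tried to optimise the constant $42$.
\end{rem}

We end with two problems.
\begin{itemize}
\item[1.] Find the asymptotic behaviour, as $r\to\infty$, of the smallest $n$ for which $N(n,r)$ does not have rational singularities.

\smallskip

\item[2.] Let $Q$ be a Dynkin quiver with an arbitrary framing. Does the zero fibre of the moment map have rational singularities whenever it contains a simple representation?
\end{itemize}

\end{document}
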